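\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\numberwithin{equation}{section}

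\begin{document}

\title[Renormalized volume and nonnegative Ricci curvature]{The renormalized volume of an ALE space\\ with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the renormalized volume of Biquard and Hein to all complete $n$-manifolds with $\Ric\geq 0$ whose asymptotic cone is an isolated quotient singularity $\R^n/\Gamma$. Neither a rate of convergence nor any decay of the curvature is assumed. We prove that the renormalized volume is always finite if $n\geq 5$, that it diverges at worst logarithmically if $n=4$, and that it equals a nonpositive Bochner integral. In every even dimension $n\geq4$ we construct ALE manifolds with $\Ric>0$. They show that the divergence does occur, and they answer in the negative a question of Biquard and Hein.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much the sign of the Ricci curvature alone says about an asymptotically locally Euclidean (ALE) end. Biquard and Hein \cite{BH} defined the renormalized volume $\cV$ of a $4$-dimensional Ricci-flat ALE space asymptotic to $\R^4/\Gamma$ as the limit of $\vol(\Omega_\rho)-\vol(B_\rho(0)/\Gamma)$, where $\partial\Omega_\rho$ is the leaf of mean curvature $3/\rho$ of the canonical foliation of the end. They proved that $\cV$ is finite and nonpositive, and vanishes only for the cone. Wang and Yin \cite{WY} extended this theorem to Ricci-flat ALE spaces of all dimensions; see also Yao \cite{Yao}. Deruelle and Ozuch \cite{DO} studied $\cV$ for metrics with rapidly decaying Ricci tensor. These works rely on an expansion of the metric with a leading term of order $r^{-n}$, and hence on fast decay of $\Ric$. The weakest curvature hypothesis given in \cite{BH} is
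\begin{equation}\label{e:BH}
\Ric\geq 0,\qquad \Ric=O(r^{-6-\epsilon}),
\end{equation}
and the question is raised there whether \eqref{e:BH} forces $\Ric=0$. We remove the decay hypothesis, and we show that the answer to the question is no.

Let $n\geq4$ and let $\Gamma\neq\{1\}$ be a finite subgroup of $\mathrm{O}(n)$ acting freely on $\mathbb S^{n-1}$. Let $(M^n,g)$ be a complete manifold, or a complete orbifold with finitely many singular points, and let $r$ be the distance from a point $o$. We call $(M,g)$ \emph{weakly ALE} if $(M,\lambda^{-2}g,o)$ converges to $(\R^n/\Gamma,g_0,0)$ in the pointed Gromov-Hausdorff sense as $\lambda\to\infty$.

A canonical foliation is not available in this generality, so we use the isoperimetric profile $I(v)$ of $M$, in the spirit of Huisken \cite{Hui}. Put $\omega=\vol(B_1(0)/\Gamma)$ and define $J(v)$ by $I=n\omega^{1/n}J^{(n-1)/n}$. Thus $J(v)$ is the volume of the ball of perimeter $I(v)$ about the vertex of the cone. If $\Ric\geq0$, then $J(v)\geq v$ by the sharp isoperimetric inequality \cite{Bre,BK}, and $J$ is concave \cite{APPS1}. Hence the deficit $D(v)=J(v)-v$ is nondecreasing, and we define
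\[
\cV=-\lim_{v\to\infty}D(v)\in[-\infty,0].
\]
If $I'(v)=(n-1)/\rho$, then $\omega\rho^n=J/(J')^n$, and $0\leq v(J'-1)\leq 2(D(v)-D(v/2))$. So whenever $\cV$ is finite, it is the limit of $v-\vol(B_\rho(0)/\Gamma)$. On a Ricci-flat ALE space the large isoperimetric regions are bounded by the canonical leaves \cite{CEV}, and we recover the invariant of \cite{BH}.

\begin{mtheorem}\label{th:A}
Let $(M^n,g)$ be weakly {\rm ALE} with $\Ric\geq0$.

{\rm (1)} If $n\geq5$, then $\cV$ is finite.

{\rm (2)} If $n=4$, then $D(v)=O(\log v)$. If in addition $\Ric=O(r^{-2})$, then $\cV$ is finite if and only if $\int_M r^2\,\scal<\infty$.

{\rm (3)} In all cases there is a function $u=(1+o(1))r^2$ with $\Delta u=2n$ such that
\begin{equation}\label{e:formula}
\cV=-\frac{1}{4n(n-1)}\int_M\Big(|\Hess_0u|^2+\Ric(\nabla u,\nabla u)\Big).
\end{equation}
In particular, $\cV=0$ if and only if $(M,g)\cong(\R^n/\Gamma,g_0)$.
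\end{mtheorem}

With our definition, the sign of $\cV$ and the rigidity statement also follow from \cite{Bre,BK,APPS2}. The new assertions are (1), (2) and the identity \eqref{e:formula}, whose $4$-dimensional Ricci-flat case is contained in the proof given in \cite{BH}.

The main step is to show that $\Ric\geq0$ turns Gromov-Hausdorff convergence into convergence, in the mean, at almost the Ricci-flat rate $r^{-n}$ of \cite{BKN,CT,KS}.

\begin{mtheorem}\label{th:B}
Let $(M^n,g)$ be weakly {\rm ALE} with $\Ric\geq0$.

{\rm (1)} A $\Gamma$-cover of the end of $M$ has equivariant harmonic coordinates $x$ such that $|x|/r\to1$, the coefficients $g^{ij}$ are bounded, and
\[
\fint_{\{R<r<4R\}}|g^{ij}-\delta^{ij}|=O(R^{-\gamma})\quad\text{for every }\gamma<n.
\]

{\rm (2)} If $\Ric=O(r^{-2})$, then $\int_{\{r>R\}}\scal=O(R^{2-n})$.
\end{mtheorem}

Part (2) says that $\Ric=O(r^{2-2n})$ on average. For $n=4$ this is the borderline case $\epsilon=0$ of \eqref{e:BH}. We prove part (1) by a blow-up argument. Its key point is that, to first order, the isoperimetric deficit of the coordinate balls is a radial superharmonic function on $\R^{n-2}\setminus\{0\}$. This also explains the logarithm in dimension $4$.

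Our last result shows that Theorems \ref{th:A} and \ref{th:B} apply to spaces that are not Ricci-flat, that the restriction $n\geq5$ is necessary, and that the exponent in Theorem \ref{th:B}(2) is optimal.

\begin{mtheorem}\label{th:C}
For every even $n\geq4$ and infinitely many cyclic groups $\Gamma$ there is a smooth $n$-manifold with two complete metrics $g_1,g_2$ of positive Ricci curvature, both asymptotic to $\R^n/\Gamma$ at rate $r^{-n}$ with all derivatives, such that
\[
\Ric(g_1)=O(r^{1-2n}),\qquad \Ric(g_2)=c\,r^{2-2n}dr^2+O(r^{1-2n}),\quad c>0.
\]
If $n=4$, then $g_1$ satisfies \eqref{e:BH} and $\cV(g_2)=-\infty$.
\end{mtheorem}

The simplest example is the plumbing of two $(-3)$-spheres, with $\Gamma=\Z_8$. Some of the $4$-dimensional examples are spin. The spinor argument indicated in \cite{BH} does not apply to them, because their cones carry no parallel spinor. Zhou \cite{Zho} constructed metrics with $\Ric\geq0$ on resolutions of $\C^2/\Gamma$, asymptotic to the cone over a quotient of a sphere of some radius $\delta(\Gamma)\leq 1$; the point here is that the radius is exactly $1$. We start from Ricci-flat K\"ahler metrics with cone singularities of the kind found by de Borbon and Spotti \cite{dBS}, and we create positive Ricci curvature where two singular divisors cross. The conjecture of Bando, Kasue and Nakajima \cite{BKN} on Ricci-flat ALE manifolds is not affected.

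\section{Asymptotics of weakly ALE metrics}\label{s:asy}

In Sections \ref{s:asy} and \ref{s:vol}, $(M,g)$ is weakly ALE with $\Ric\geq0$. We freely use the Sobolev, Poincar\'e and mean value inequalities, the gradient estimate, and the bounds $\cG\leq Cd^{2-n}$ and $|\nabla\cG|\leq Cd^{1-n}$ for the positive Green's function. We write $\cB h=\dvg h-\frac12 d\tr h$ for the Bianchi operator.

\subsection{Harmonic coordinates at infinity}

\begin{lemma}\label{l:coord}
There exist a compact set $K\subset M$, a Galois cover $E\to M\setminus K$ with group $\Gamma$, and an equivariant diffeomorphism $x$ from $E$ onto the complement of a compact subset of $\R^n$, with harmonic components, such that the following holds. Put $E_R=\{R<r<4R\}\subset E$ and
\[
G=(\langle\nabla x^i,\nabla x^j\rangle),\qquad A_R=\Big(\fint_{E_R}G\Big)^{-1/2},\qquad \epsilon(R)=\fint_{E_R}|A_RGA_R-\Id|.
\]
Then $\epsilon(R)\to0$ as $R\to\infty$. On every annulus of fixed size in $(E,R^{-2}g)$, the maps $R^{-1}A_Rx$ are uniformly Lipschitz and converge to an isometry.
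\end{lemma}

\begin{proof}
By the Reifenberg theorem of \cite[Appendix 1]{CC2}, every large annulus in $M$ is homeomorphic to an annulus in $\R^n/\Gamma$ by a map that is a Gromov-Hausdorff approximation at its scale. The universal covers of these annuli patch together to give $E$. Representations of a finite group are rigid, so every blow-down of $E$ is $\R^n\setminus\{0\}$ with the given action of $\Gamma$.

We construct $x$ by the three circles method of Ding \cite{Din} and Xu \cite{Xu}. Take $\partial K$ smooth, and consider harmonic functions on $\{r<R\}\subset E$ with zero Neumann data on $\partial E$. Let $\|f\|_R$ be the $L^2$ average over $\{r<R\}$. By the maximum principle, any blow-down of a sequence of such functions with bounded norms is bounded near $0$, and hence harmonic across $0$. No harmonic function on a Euclidean ball is homogeneous of degree $3/2$, so the monotonicity of the Euclidean frequency gives, for all large $R$,
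\begin{equation}\label{e:three}
\|f\|_{2R}\leq2^{3/2}\|f\|_R\quad\Longrightarrow\quad\|f\|_R\leq2^{3/2}\|f\|_{R/2}.
\end{equation}
Solve for equivariant harmonic maps $x_l:\{r<2^l\}\to\R^n$ of this type whose outer boundary values approximate the identity map. Laplacian comparison provides barriers at the outer boundary, so the blow-down of $x_l$ is the identity. By \eqref{e:three}, every linear combination $f$ of the components of $x_l$ satisfies $\|f\|_{2R}\leq2^{3/2}\|f\|_R$ for all dyadic $R$ between a fixed $R_*$ and $2^{l-1}$. Orthonormalize the components on $\{r<R_*\}$ by a matrix commuting with $\Gamma$, and pass to a limit $x$.

Every linear combination of the components of $x$ satisfies the same doubling bound and has $\Gamma$-average zero. So every normalized blow-down of a sequence of such combinations is a nonzero linear function. By \cite{CC1}, inner products of gradients converge in $L^1_{\rm loc}$ along these blow-downs. This gives the assertions about $A_R$ and $\epsilon(R)$.

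A harmonic almost splitting map to $\R^n$ on an almost Euclidean ball is a diffeomorphism on the ball of half the radius \cite[Thm 7.10]{CJN}. Together with the convergence to an isometry, this shows that $x$ embeds each annulus $\{R<r<CR\}$ for $R\geq R(C)$. Finally $\|f\|_{2R}/\|f\|_R\to2$ uniformly in $f$, so $x$ is proper and separates distant annuli. It remains to enlarge $K$.
\end{proof}

\subsection{Approximate linear equations}

Let $y$ be a linear transform of $x$, and put $k=(\langle\nabla y^i,\nabla y^j\rangle)-\Id$. Bochner's formula gives
\begin{equation}\label{e:mu}
\tfrac12\Delta k^{ij}=\mu^{ij}:=\langle\Hess y^i,\Hess y^j\rangle+\Ric(\nabla y^i,\nabla y^j),
\end{equation}
and the matrix $\mu$ is nonnegative. We have no uniform lower bound for $\Id+k$, so all integrals are taken with respect to $d\vol_g$. For a vector field $Y$ on $\R^n$ put $S(Y)=\frac12(\dvg_{g_0}Y)g_0-\frac12\mathcal L_Yg_0$.

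\begin{lemma}\label{l:local}
Suppose that $|k|\leq C$ on the region considered.

{\rm (1)} For compactly supported $Y=Y(y)$ and $\phi=\phi(y)$,
\begin{gather}
\Big|\int\langle k,S(Y)\rangle\Big|\leq C\int|k|^2|\partial Y|,\label{e:gauge}\\
\Big|\int(2\phi\,\mu-k\,\Delta_{g_0}\phi)\Big|\leq C\int|k|^2|\partial^2\phi|.\label{e:lap}
\end{gather}

{\rm (2)} Let $U\Subset U'$ be annuli of fixed size in $(E,R^{-2}g)$, $R\gg1$. Then, for the rescaled metric and with $e=\int_{U'}|k|$,
\begin{equation}\label{e:local}
\int_U(\tr\mu+|\nabla k|)\leq Ce,\qquad\int_U|k|^2\leq Ce^{1+\frac2{n+2}}.
\end{equation}
\end{lemma}

\begin{proof}
Since the $y^i$ are harmonic, $\int(\delta^{ij}+k^{ij})\partial_jY^i=0$. Since $dy=\sqrt{\det(\Id+k)}\,d\vol_g$, we also have $\int(\partial_iY^i)(1+\frac12\tr k+O(|k|^2))=0$. Subtracting gives \eqref{e:gauge}. Next, \eqref{e:lap} follows from \eqref{e:mu} and $\Delta\phi=(\delta^{ij}+k^{ij})\partial_i\partial_j\phi$.

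Testing \eqref{e:mu} against a cutoff function with bounded Laplacian bounds $\int\tr\mu$, and hence $\int|\Delta k|$, by $Ce$ on an intermediate annulus. Green's representation formula on small balls then bounds $\int|\nabla k|$. Moreover $|\nabla k|^2\leq C\tr\mu$, so $\|k\|_{W^{1,2}}^2\leq Ce$. The last estimate now follows from the Nash inequality $\|f\|_{L^2}^{2+4/n}\leq C\|f\|^2_{W^{1,2}}\|f\|_{L^1}^{4/n}$, applied to a cutoff of $k$.
\end{proof}

\subsection{Classification of the blow-up limits}

\begin{proposition}\label{p:liouville}
Let $\kappa\in L^1_{\rm loc}(\R^n\setminus\{0\})$ be a $\Gamma$-invariant symmetric $2$-tensor. Assume that $\fint_{\{\rho<r<4\rho\}}|\kappa|$ is $O(\rho^{-\gamma})$ as $\rho\to0$ for some $\gamma<n$, and $O(\rho^{1/2})$ as $\rho\to\infty$. Assume that $\cB\kappa=0$ and $\Delta\kappa\geq0$ as distributions on $\R^n\setminus\{0\}$, and that for almost all $\rho$,
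\begin{equation}\label{e:d}
d(\rho):=\frac{\rho}{n-1}\int_{\partial B_\rho}(\kappa_{rr}-\tr\kappa)+\int_{B_\rho}\tr\kappa\geq0.
\end{equation}
Then $\kappa$ is constant.
\end{proposition}

\begin{proof}
Write the $\mathrm O(n)$-average of $\kappa$ as $\bar\kappa=\alpha\,dr^2+\beta(g_0-dr^2)$ and put $\psi=\alpha-(r\beta)'$. The equation $\cB\bar\kappa=0$ reads $\alpha'=(n-1)(\beta'-2(\alpha-\beta)/r)$. Using it, one computes
\[
\Delta\bar\kappa=-\frac{(n-1)\psi'}{r}\,dr^2-\frac{r\psi'+(2n-4)\psi}{r^2}\,(g_0-dr^2),\qquad d'=|\mathbb S^{n-1}|\rho^{n-1}\psi.
\]
The tangential part of $\Delta\bar\kappa\geq0$ therefore says that $(\rho^{n-3}d')'\leq0$. If $d'$ were positive somewhere, we would have $d'\geq c\rho^{3-n}\geq c/\rho$ near $0$, contradicting $d\geq0$. So $d$ is nonincreasing. Its averages over $[\rho,4\rho]$ tend to $0$ with $\rho$, because $\gamma<n$. Hence $d=0$ and $\psi=0$. The nonnegative measure $\Delta\kappa$ then has zero trace, so $\kappa$ is harmonic.

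By the growth assumptions, $\kappa-\frac12(\tr\kappa)g_0$ has components $a_{ij}+b_{ij}r^{2-n}+c_{ijk}\partial_kr^{2-n}$. We eliminate the last two terms as in the Ricci-flat case \cite{CT,KS,WY}. The divergence vanishes, which gives $b=0$ and $c_{ijk}+c_{ikj}=v_i\delta_{jk}$ for some vector $v$. This vector is $\Gamma$-invariant, so it is zero. Thus $c$ is symmetric in its first two indices and skew in its last two, and $c=0$.
\end{proof}

\section{The volume formula}\label{s:vol}

\subsection{Proof of Theorem \ref{th:B}}

Fix $0<\gamma<\gamma'<n$ and suppose that $R^\gamma\epsilon(R)$ is unbounded. Fix a small $\eta>0$, and fix $R_0$ such that $\epsilon\leq\eta$ on $[R_0,\infty)$. Let $R_l$ maximize $\epsilon(R)\min(R,l)^\gamma$ on this interval, and put $\epsilon_l=\epsilon(R_l)$. As $l\to\infty$,
\begin{equation}\label{e:peak}
R_l\to\infty,\qquad R_l^\gamma\epsilon_l\to\infty,\qquad\epsilon(R)\leq\epsilon_l\max(1,(R_l/R)^\gamma)\quad(R\geq R_0).
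\end{equation}
We work with the metric $R_l^{-2}g$, the coordinates $y=R_l^{-1}A_{R_l}x$, and the corresponding matrix $k_l=A_{R_l}GA_{R_l}-\Id$.

By averaging $G$ over $E_R\cap E_{2R}$, we see that the quadratic forms $A_R^{-2}$ and $A_{2R}^{-2}$ agree up to a factor $\exp(C\epsilon(R)+C\epsilon(2R))$. So for $R=2^jR_l\geq R_0$, the forms $A_R^{-2}$ and $A_{R_l}^{-2}$ agree up to a factor $e^{s_j}$, where $s_j\leq C\eta|j|$. By \eqref{e:peak} we also have $s_j\leq C\epsilon_l2^{|j|\gamma}$ for $j\leq0$ and $s_j\leq C\epsilon_lj$ for $j\geq0$. On $E_R$ this gives $|k_l|\leq Ce^{s_j}$ and $\fint|k_l|\leq Ce^{s_j}(\epsilon(R)+s_j)$. If $\eta$ is small enough, it follows that
\begin{equation}\label{e:growth}
\fint_{E_{2^jR_l}}\Big(|k_l|+\big|\sqrt{\det(\Id+k_l)}-1\big|\Big)\leq C\epsilon_l\max(2^{-j\gamma'},2^{j/2}).
\end{equation}

By \eqref{e:local}, $k_l/\epsilon_l$ is bounded in $W^{1,1}$ on every annulus. By the Poincar\'e inequality, a subsequence converges strongly in $L^1_{\rm loc}$, along the Gromov-Hausdorff convergence, to a $\Gamma$-invariant tensor $\kappa$ on $\R^n\setminus\{0\}$. On $\{1<r<4\}$ we have $\fint\kappa=0$ and $\fint|\kappa|=1$, so $\kappa$ is not constant. By \eqref{e:local} again, $\int|k_l|^2=o(\epsilon_l)$ on every annulus. Hence \eqref{e:gauge} and \eqref{e:lap} yield $\cB\kappa=0$ and $\Delta\kappa\geq0$.

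We now verify \eqref{e:d}. Let $V_l(\rho)$ and $P_l(\rho)$ be $|\Gamma|$ times the volume and the perimeter of the compact region of $M$ bounded by $\{|y|=\rho\}$. The part of $M$ within distance $4R_0$ of $o$ for the original metric has rescaled volume $O(R_l^{-n})$. The corresponding hole in $\R^n$ has volume $O(R_l^{-n+C\eta})$. Both are $o(\epsilon_l)$ by \eqref{e:peak}. Since $\gamma'<n$, \eqref{e:growth} shows that small scales contribute little to the volume difference. Thus, locally uniformly in $\rho>0$,
\[
V_l(\rho)=|B_\rho|-\frac{\epsilon_l}2\int_{B_\rho}\tr\kappa+o(\epsilon_l).
\]
By the coarea formula, $\int\phi P_l\,d\rho=\int\phi(|y|)\sqrt{1+(k_l)_{rr}}\,d\vol$. So, as distributions in $\rho$,
\[
P_l(\rho)=|\partial B_\rho|+\frac{\epsilon_l}2\int_{\partial B_\rho}(\kappa_{rr}-\tr\kappa)+o(\epsilon_l).
\]
The sharp isoperimetric inequality states that $P_l\geq n|B_1|^{1/n}V_l^{(n-1)/n}$, and its term of order $\epsilon_l$ is \eqref{e:d}. This contradicts Proposition \ref{p:liouville}.

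Therefore $\epsilon(R)=O(R^{-\gamma})$ for all $\gamma<n$, and $A_R$ converges at the same rate to an invertible matrix. We absorb this matrix into $x$, which proves part (1). From now on $k=G-\Id$, and we redefine $r=|x|$ near infinity. By \eqref{e:local} there is $\tau\in(n/2,n)$ such that
\begin{equation}\label{e:rates}
\fint_{E_R}\tr\mu=O(R^{-2-\gamma}),\qquad\fint_{E_R}|k|^2=O(R^{-2\tau}).
\end{equation}
In particular, $k\in L^2(E)$.

For part (2), assume that $\Ric=O(r^{-2})$. By \cite{And}, the blow-downs then converge in $C^{1,\alpha}$ away from the vertex. Interpolating with part (1), we get
\begin{equation}\label{e:pointwise}
|k|+r|\nabla k|=O(r^{-b})\quad\text{for some }b\in(0,1).
\end{equation}
For a radial vector field $Y=f(r)\partial_r$ with $\sigma=rf'/f$ we have
\begin{equation}\label{e:S}
S(Y)=\frac f{2r}\Big((n-1-\sigma)\,dr^2+(n-3+\sigma)(g_0-dr^2)\Big).
\end{equation}
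The Bianchi identity says that $\int\langle\Ric,(\dvg_gY)g-\mathcal L_Yg\rangle=0$ if $Y$ has compact support. Take
\[
f=r^{n-1}(1+r^{-b/2})(1+r/R)^{5-2n},
\]
cut off at a large fixed radius and at $r\sim L$. Both coefficients in the bracket of \eqref{e:S} are at least $c(r^{-b/2}+\frac r{R+r})$, which dominates the error $O(r^{-b})$ made by replacing $g_0$ with $g$. The inner cutoff contributes $O(1)$, uniformly in $R$. The outer one contributes $O_R(L^{1-\gamma})$, by \eqref{e:rates} and $\scal\leq C\tr\mu$. Letting $L\to\infty$ and using $\Ric\geq0$, we obtain $R^{n-2}\int_{E_R}\scal\leq C$. Now sum over dyadic annuli. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:A}}

\subsubsection{A weighted estimate for $\mu$}
Apply \eqref{e:lap} to the components of $S(Y)$, and \eqref{e:gauge} to $\Delta_{g_0}Y$. This gives an approximate Bianchi identity that needs no curvature bound:
\[
\Big|\int\langle\mu,S(Y)\rangle\Big|\leq C\int|k|^2|\partial^3Y|.
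\]
Take $Y=r^3(1+r/R)^{1-n}\partial_r$, with cutoffs as above. Then $|\partial^3Y|\leq C$ and $\sigma=3-(n-1)\frac r{R+r}$. Since $k\in L^2$, \eqref{e:S} gives, uniformly in $R$,
\[
\int_E\frac{r^2}{(1+r/R)^{n-1}}\Big(\Big(n-4+\frac r{R+r}\Big)\mu_{rr}+(\tr\mu-\mu_{rr})\Big)\leq C.
\]
Consequently
\begin{equation}\label{e:weighted}
\begin{aligned}
&\int_Er^2\tr\mu<\infty&&\text{if }n\geq5,\\
&\int_{E_R}r^2\tr\mu\leq C\quad\text{and}\quad\int_Er^2(\tr\mu-\mu_{rr})<\infty&&\text{if }n=4.
\end{aligned}
\end{equation}

\subsubsection{The function $u$}
Extend $|x|^2$ to a smooth function $u_0$ on $M$. The function $f=\Delta u_0-2n$ is bounded and equals $2\tr k$ near infinity. Let $w$ be its Green potential, so that $u=u_0+w$ satisfies $\Delta u=2n$. Split $f$ dyadically and use \eqref{e:rates} and the bounds on $\cG$. Since $2<\tau<n$, we get
\[
\fint_{E_R}(w^2+R^2|\nabla w|^2)=O(R^{4-2\tau}),\qquad w=o(r^2).
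\]
Since $2\tau>n$, Bochner's formula with a cutoff function shows that $|\Hess w|^2+\Ric(\nabla w,\nabla w)$ is integrable.

Put $\cE=|\Hess_0u|^2+\Ric(\nabla u,\nabla u)$. Near infinity we have $\nabla u_0=2x^i\nabla x^i$ and $|\Hess u_0-2g-2x^i\Hess x^i|=2|k|$. By the triangle inequality,
\begin{equation}\label{e:Emu}
\sqrt{\cE}-2r\sqrt{\mu_{rr}}\in L^2(E).
\end{equation}
So by \eqref{e:weighted}, $\int_M\cE<\infty$ if $n\geq5$, and $\int_{E_R}\cE\leq C$ if $n=4$.

Weinberger's function $P=4u-|\nabla u|^2$ (see \cite{Wei}) satisfies $\Delta P=-2\cE$ and $\fint_{E_R}|P|=O(R^{2-\tau})\to0$. The mean value inequality for its negative part gives $P\geq0$. Nonnegative harmonic functions on $M$ are constant, so the Riesz decomposition of $P$ is
\begin{equation}\label{e:P}
P=2\int_M\cG(\cdot,z)\,\cE(z)\,dz.
\end{equation}

\subsubsection{The lower bound for $\cV$}
Put
\[
V(t)=\vol\{u<t\},\qquad U(t)=\int_M(t-u)_+,\qquad N(t)=\int_{\{u<t\}}P.
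\]
Then $U'=V\sim\omega t^{n/2}$. Integration by parts gives $\int_{\{u<t\}}|\nabla u|^2=2nU$, and hence $4tU'-(2n+4)U=N$. Solving this equation from infinity, we find
\[
L(t):=\omega t^{n/2}-V(t)=\frac{n+2}8\,t^{n/2}\int_t^\infty\frac{N(s)}{s^{n/2+2}}\,ds-\frac{N(t)}{4t}.
\]
The integral $\int_{\{u<t\}}\cG(\cdot,z)$ is at most $Ct\min(1,(\sqrt t/r(z))^{n-2})$. For fixed $z$ it is asymptotic to $t/(2n-4)$, because $\cG(\cdot,z)\sim r^{2-n}/(n(n-2)\omega)$ by \cite{CM}. If $\cE$ is integrable, \eqref{e:P} therefore gives $N(t)/t\to\frac1{n-2}\int\cE$, and so
\begin{equation}\label{e:L}
L(t)\to\frac1{2n(n-2)}\int_M\cE.
\end{equation}
If $n=4$, the same bounds give $L(t)=O(\log t)$ in any case.

We have $\int_{\{u=t\}}|\nabla u|=2nV$. The coarea formula and the Cauchy-Schwarz inequality thus give $I(V)^2\leq2nVV'$ almost everywhere, that is,
\[
\frac d{dt}\Big(\frac V\omega\Big)^{2/n}\geq\Big(\frac{J(V)}V\Big)^{2-2/n}\geq1+\frac{2(n-1)}n\,\frac{D(V)}V.
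\]
On the other hand, $t-(V/\omega)^{2/n}=(\frac2{n\omega}+o(1))L(t)t^{1-n/2}$ tends to zero. Integrating from $t$ to $\infty$ and using that $D$ is nondecreasing, we obtain
\[
D(V(t))\leq\Big(\frac{n-2}{2(n-1)}+o(1)\Big)L(t).
\]
With \eqref{e:L}, this proves part (1), the first claim of part (2), and the inequality $\geq$ in \eqref{e:formula}.

\subsubsection{The upper bound for $\cV$}
We may assume that $\cV$ is finite. Since $\R^n/\Gamma$ contains no line, isoperimetric regions $\Omega$ exist for all large volumes $v$ \cite[Thm 1.2]{APPS2}. They are bounded. We choose $v$ such that $I'(v)$ exists, so that the mean curvature of $\partial\Omega$ is $I'(v)=:(n-1)/\rho$. Note that
\begin{equation}\label{e:ratio}
\frac{nv}{\rho I}=\frac{vJ'}J\geq\frac vJ.
\end{equation}
The function $s=\dist(\cdot,\partial\Omega)$ satisfies $s\leq\rho$ and $\Delta(\rho-s)^2\geq2n$ on $\Omega$. If $\iota=\max_\Omega s$, the Heintze-Karcher inequality reads $nv\leq\rho I(1-(1-\iota/\rho)^n)$; see \cite{APPS1} for these facts.

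By \eqref{e:ratio}, $\iota/\rho\to1$ as $v\to\infty$. So $\Omega$ contains a ball of radius $\iota$ and volume at most $(1+o(1))\omega\iota^n$. Its center lies within $o(\iota)$ of the base point, since unit balls in $\R^n$, and those in $\R^n/\Gamma$ not centered at the vertex, have volume greater than $\omega$. Thus $\Omega\supset B_R(o)$ with $R\to\infty$. In particular, $\partial\Omega$ avoids the orbifold points and is smooth outside a closed set of dimension at most $n-8$.

We now use Reilly's method, as in \cite{Ros,BH}. Let $u_\Omega\in W^{1,2}_0(\Omega)$ solve $\Delta u_\Omega=2n$, and define $\cE_\Omega$ like $\cE$. Comparison gives $(\rho-s)^2-\rho^2\leq u_\Omega\leq0$, so $\nabla u_\Omega$ is bounded. We integrate the identity $\dvg((\Hess_0u_\Omega)\nabla u_\Omega)=\cE_\Omega$ against $\chi^2$, where $\chi$ cuts off the singular set of $\partial\Omega$. This set has zero capacity, so the term involving $\nabla\chi$ is absorbed by the Cauchy-Schwarz inequality and disappears in the limit. Using $\int_{\partial\Omega}\partial_\nu u_\Omega=2nv$ and \eqref{e:ratio}, we get
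\begin{equation}\label{e:reilly}
\begin{split}
\int_\Omega\cE_\Omega&\leq(n-1)\int_{\partial\Omega}\partial_\nu u_\Omega\Big(2-\frac{\partial_\nu u_\Omega}\rho\Big)\\
&\leq4n(n-1)\,v\Big(1-\frac{nv}{\rho I}\Big)\leq4n(n-1)D(v).
\end{split}
\end{equation}

The function $\phi=u_\Omega-u$ is harmonic on $B_R(o)$, and $\int_{B_R}|\Hess\phi|^2\leq C\log R$. For large $R$, every harmonic function on $B_R(o)$ satisfies
\[
\fint_{B_{R/2}}|\nabla\phi|^2\leq CR^2\fint_{B_R}|\Hess\phi|^2.
\]
Indeed, a sequence of counterexamples would be almost splitting functions, and would blow down to a nonzero $\Gamma$-invariant linear function. By the mean value inequality, $|\nabla\phi|^2\leq CR^{2-n}\log R$ on $B_{R/4}$. So $\nabla u_\Omega\to\nabla u$ smoothly on compact sets, and Fatou's lemma in \eqref{e:reilly} completes the proof of \eqref{e:formula}. If $\cV=0$, then $\Hess u=2g$, so $M$ is a metric cone and equals its blow-down. The converse is clear.

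\subsubsection{The criterion in dimension $4$}
Let $n=4$. By \eqref{e:formula}, \eqref{e:weighted} and \eqref{e:Emu}, $\cV$ is finite if and only if $\int r^2\tr\mu<\infty$. Assume that $\Ric=O(r^{-2})$. Then \eqref{e:pointwise} holds, so $|\Hess x^i|\leq C|\nabla k|$, and $\sum_i\Ric(\nabla x^i,\nabla x^i)$ is comparable to $\scal$. Multiplying \eqref{e:mu} by a cutoff of $k$ gives
\[
\int_{E_R}r^2|\nabla k|^2\leq C\int_{\{R/2<r<8R\}}(|k|^2+r^2|k|\tr\mu)\leq C(R^{4-2\tau}+R^{-b}).
\]
This is summable over dyadic $R$. So the Hessian terms in $r^2\tr\mu$ are always integrable, and the criterion follows. \hfill$\Box$

\section{ALE manifolds of positive Ricci curvature}

\subsection{The Ricci-flat orbifolds}

Let $n=2m$, fix an integer $\ell\geq2$, and put $q=(m-1)\ell+1$ and $p=(\ell+1)q-1$. Let $\Gamma\subset\mathrm U(m)$ be generated by $\mathrm{diag}(\xi,\dots,\xi,\xi^q)$, where $\xi=e^{2\pi i/p}$. It acts freely on the sphere. Put
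\[
v_1=\tfrac1p(1,\dots,1,q),\qquad v_2=(\ell+1)v_1-e_m=\tfrac1q(e_1+\dots+e_{m-1}+v_1).
\]
The toric variety $\C^m/\Gamma$ is given by the positive orthant and the lattice $\Z^m+\Z v_1$. After star subdivision at $v_1$ and then at $v_2$, all maximal cones have determinant $1/p$. We thus obtain a smooth projective resolution $M$, on which $H=\mathrm U(m-1)\times\mathrm U(1)$ acts. Its exceptional set $\Sigma$ consists of two compact divisors $\Sigma_1,\Sigma_2$, which cross along a single $H$-orbit $Z\cong\C\mathbb P^{m-2}$. The vector field $K_j$ generated by $v_j$ is central in $H$ and vanishes along $\Sigma_j$.

Give $M$ the orbifold structure with isotropy $\Z_\ell$ along each $\Sigma_j$. The entries of each $v_j$ sum to $1/\ell$, so the Euclidean volume form extends to a smooth positive orbifold volume form. Choose an $H$-invariant orbifold K\"ahler metric that is flat outside a compact set. By \cite[Thm 1.1(i)]{Fau}, the complex Monge-Amp\`ere equation prescribing this volume form has a unique solution in $\R r^{2-n}\oplus C^\infty_{2-n-\epsilon}$. We obtain an $H$-invariant Ricci-flat K\"ahler orbifold metric $g=g_0+O(r^{-n})$; compare \cite{dBS}. The $\Sigma_j$ are totally geodesic. Until further notice, \emph{smooth} refers to this orbifold structure, and \emph{invariant} refers to the compact torus. Decay estimates for smooth tensors include all derivatives.

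The linearization of the Ricci tensor at $g$ is
\[
D\Ric(h)=-\tfrac12\Delta_Lh+\mathrm{sym}\,\nabla\cB h,\qquad\Delta_L=-\nabla^*\nabla+2\mathring{\mathrm{R}},
\]
and $\cB\Delta_L=\Delta\cB$. For a function $F$ we put
\[
Q(F)=D\Ric(-2Fg)=(\Delta F)g+(n-2)\Hess F.
\]
Then $\cB Q(F)=0$. We will use two kinds of functions. At infinity,
\begin{equation}\label{e:Qinf}
Q(r^{-N})=r^{-N-2}\big((n-1)N^2dr^2+N(N-2n+4)(g_0-dr^2)+O(r^{-n})\big).
\end{equation}
Near $\Sigma_j$, let $s$ be the distance from $\Sigma_j$. The shape operator $A$ of its level sets satisfies $A\geq-C$ and $\tr A\geq c/s$. Hence $\phi=\sqrt{s^2+\delta^2}$ satisfies $\Hess\phi\geq-C$ and $\Delta\phi\geq c/\phi$. Let $F_{j,\delta}$ be $\delta\phi$ times a fixed invariant cutoff function. Then, uniformly as $\delta\to0$,
\begin{equation}\label{e:Qtube}
Q(F_{j,\delta})\geq(c\mathbf 1_{\{s<\delta\}}-C\delta)\,g,\qquad|dF_{j,\delta}|\leq C\delta.
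\end{equation}

\subsection{A positive solution of the Bianchi identity}

\begin{proposition}\label{p:positive}
There are a smooth invariant symmetric $2$-tensor $\Psi$ with $\cB\Psi=0$, decaying faster than any power of $r$, and a smooth invariant function $F$, equal to a multiple of $r^{3-2n}$ at infinity, such that
\[
\Psi+Q(F)\geq c(1+r)^{1-2n}g,\qquad c>0.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a measure-valued solution.} If $\dvg T=0$, then $\Psi_0=\frac{\tr T}{n-2}g-T$ satisfies $\cB\Psi_0=0$. We construct a compactly supported tensor-valued measure $T$ for which $\Psi_0\geq0$.

Near $Z$, the normal exponential map identifies $M/H$ with a quadrant $\{x,y\geq0\}$, where $\Sigma_1=\{x=0\}$ and $\Sigma_2=\{y=0\}$. Let $W$ be the volume of the orbits. The quotient metric and the positive functions $|K_1|/x$, $|K_2|/y$ and $W/(xy)$ are smooth up to the boundary. The metric is Euclidean at the origin.

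Let $\gamma$ be the following plane curve, symmetric about the diagonal. Its upper half starts at $(1,1)$, is parametrized by $y\geq1$, and has Euclidean unit normal $\nu=(\nu_x,\nu_y)$ with $\nu_x>0$ and $\nu_y=(2y^3)^{-1/2}$. Since $dx/dy=-\nu_y/\nu_x$ and $\int_1^\infty\nu_y\,dy>1$, it meets the axis $\{x=0\}$ transversally, and we end it there. Its curvature in the direction $\nu$ is $-d\nu_y/dy=3\nu_y/(2y)$.

For small $a>0$, regard $a\gamma$ as a curve in $M/H$, with unit tangent $e$ and unit normal $\nu$. Set $i=1$ on its upper half and $i=2$ on its lower half. We solve
\begin{equation}\label{e:balance}
\nabla_e(\sigma e)=\sigma\,\nabla\log(W/|K_i|)+\sigma\lambda\,\nabla\log|K_i|
\end{equation}
for functions $\lambda$ and $\sigma>0$ on the curve. The normal component determines $\lambda$. In the limit $a\to0$, after rescaling, it reads $3\nu_y/(2y)=\nu_y/y+\lambda\nu_x/x$ on the upper half, so that $\lambda=x\nu_y/(2y\nu_x)\leq\frac12$. Hence for small $a$ we have $0<\lambda<1$ in the interior, and $\lambda=O(|K_i|)$ at the endpoints. The tangential component is then a linear equation for $\sigma$ with bounded coefficient. We take the solution equal to $1$ on the diagonal.

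On the hypersurface of $M$ lying over $a\gamma$ put
\[
T_a=\sigma\big(g-\nu^2-(1-\lambda)\hat K_i^2\big)\,ds\,d\theta,\qquad\hat K_i=K_i^\flat/|K_i|,
\]
where $ds$ is arc length and $d\theta$ is the invariant probability measure on the orbits. To compute $\dvg T_a$ it suffices to test against $H$-invariant vector fields $Y$. The trace of $\nabla Y$ along an orbit is $Y\log W$, and $\nabla Y(\hat K_i,\hat K_i)=Y\log|K_i|$. So \eqref{e:balance} gives
\[
\int\langle T_a,\nabla Y\rangle=\int\frac d{ds}\big(\sigma\langle Y,e\rangle\big)\,ds=c_1\langle Y,n_1\rangle+c_2\langle Y,n_2\rangle,\qquad c_1,c_2>0.
\]
Here the endpoint orbit in $\Sigma_j$ bounds a tubular neighborhood $D_j$ of $Z$ in $\Sigma_j$, the vector $n_j$ is the outer conormal of $D_j$, and we have used that $Y$ is tangent to $\Sigma_j$. Since $\Sigma_j$ is compact,
\[
\int_{\Sigma_j\setminus D_j}\dvg_{\Sigma_j}Y=-|\partial D_j|\,\langle Y,n_j\rangle.
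\]
So $T_a$ becomes divergence-free once we add positive multiples of the measures $g|_{T\Sigma_j}\,d\vol_{\Sigma_j}$ on $\Sigma_j\setminus D_j$. These terms contribute positive multiples of the normal metric $g_N$ of $\Sigma_j$ to $\Psi_0$. The hypersurface contributes
\[
\sigma\Big(\frac\lambda{n-2}\,g+\nu^2+(1-\lambda)\hat K_i^2\Big)ds\,d\theta,
\]
which is positive definite. Finally, we integrate over $a\in[a_0,2a_0]$. The curves $a\gamma$ foliate a region of the quadrant, so $\Psi_0\geq cg$ on some open set. Away from $\Sigma$, the density of $\Psi_0$ is at most $C/\dist(\cdot,\Sigma)$.

\emph{Step 2: spreading the positivity.} We use the device of Aubin \cite{Aub} and Ehrlich \cite{Ehr}. Let $\mathcal P$ be the set of points near which $\Psi_0+Q(F)\geq cg$ for some $c>0$ and some $F\in C_c^\infty$ such that $\Psi_0+Q(F)\geq0$ everywhere. It is open and nonempty.

If $z\in\overline{\mathcal P}$, choose a small geodesic ball $B_\rho(z')\ni z$ in a uniformizing chart, with $z'\in\mathcal P$. Let $d=\dist(z',\cdot)$ and $F'=\exp(-\Lambda/(\rho^2-d^2))$, extended by zero. For any $\rho'>0$ and large $\Lambda$, the second radial derivative of $F'$ dominates the first on $\{\rho'\leq d<\rho\}$, so $Q(F')>0$ there. Adding a small multiple of $F'$, summed over the local group, shows that $z\in\mathcal P$. Hence $\mathcal P=M$.

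Let $F_\infty$ be invariant and equal to $r^{3-2n}$ at infinity. By \eqref{e:Qinf}, $Q(F_\infty)\geq cr^{1-2n}g$ outside a compact set $K'$, which we take to contain the supports of the $F_{j,\delta}$. Let $\chi\geq0$ be a cutoff function equal to $1$ near $K'$. Taking convex combinations and averaging over the torus, we find an invariant $F_0\in C_c^\infty$ such that $\Psi_1=\Psi_0+Q(F_0)\geq c\chi g$.

\emph{Step 3: smoothing.} Put $\Psi=e^{t\Delta_L}\Psi_1$ with $0<t\leq1$. It is smooth, invariant and rapidly decaying, and $\cB\Psi=0$. The semigroup $e^{-t\nabla^*\nabla}$ preserves nonnegativity and is dominated by the scalar heat semigroup. So Duhamel's formula gives
\[
\Psi\geq\big(c\,e^{t\Delta}\chi-Ct\,e^{t\Delta}|\Psi_1|\big)\,g.
\]
The measure $|\Psi_1|$ has compact support, has mass $O(s^{n-2})$ on balls of radius $s$, and has locally bounded density off $\Sigma$. By the Gaussian heat kernel bound, $te^{t\Delta}|\Psi_1|$ is bounded independently of $t$. Outside any neighborhood of $\Sigma$ it tends to zero uniformly with $t$, even after multiplication by $(1+r)^{2n}$. Put $F=\eta F_\infty+\Lambda(F_{1,\delta}+F_{2,\delta})$. By \eqref{e:Qtube}, the proposition follows if we choose $\eta$ small, then $\Lambda$ large, then $\delta$ small, and finally $t$ small.
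\end{proof}

\subsection{Varying the cone angles}

The equation $D\Ric(h)=\Psi$ is obstructed by the space $\mathcal K$ of invariant decaying solutions of $\Delta_Lk=0$. We remove the obstruction by changing the cone angles along $\Sigma$. A similar device is used in \cite{LS}.

Suppose that $h$ decays, and that $\Delta_Lh$ decays rapidly and is annihilated by $\cB$. Then $\cB h$ is harmonic and decays, so $\cB h=0$. The terms of order $r^{2-n}$ and $r^{1-n}$ in the expansion of $h$ then vanish, as in the proof of Proposition \ref{p:liouville}. Hence $h=O(r^{-n})$. This applies to $k\in\mathcal K$, which is moreover trace-free by the maximum principle.

\begin{lemma}\label{l:kernel}
The map $\mathcal K\to\R^2$, $k\mapsto(\int_{\Sigma_j}\langle k,g_N\rangle)_{j=1,2}$, is injective.
\end{lemma}

\begin{proof}
The Hermitian part of $k$ corresponds to a primitive harmonic $(1,1)$-form $\eta$, and the anti-Hermitian part to a $\bar\partial$-harmonic form $\alpha\in\Omega^{0,1}(T^{1,0}M)$; see \cite[Ch.~12]{Bes}. Both are $O(r^{-n})$, hence closed and coclosed.

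We first show that $\alpha=0$. In a toric chart $(w_1,\dots,w_m)$, invariance gives
\[
\alpha=\sum a_{ij}\,\bar\partial|w_j|^2\otimes w_i\partial_{w_i},
\]
where the $a_{ij}$ are smooth functions of $|w_1|^2,\dots,|w_m|^2$. The forms $\sum_ja_{ij}\,d|w_j|^2$ define a global $1$-form with values in the complexified Lie algebra of the torus. This form is closed because $\bar\partial\alpha=0$, and it is $O(r^{-n-1})$. Since $H^1(M,\R)=0$, we get $\alpha=\bar\partial X$ for a vector field $X=O(r^{1-n})$. Integration by parts gives $\alpha=0$.

Radial integration from infinity shows that $\eta=\eta_c+d\beta$, with $\eta_c$ compactly supported and $\beta=O(r^{1-n})$. The space $H^2_c(M,\R)$ is spanned by the Poincar\'e duals of $\Sigma_1$ and $\Sigma_2$. So $\int|\eta|^2=\int\eta_c\wedge*\eta$ is a linear combination of the numbers $\int_{\Sigma_j}*\eta=\pm\frac12\int_{\Sigma_j}\langle k,g_N\rangle$.
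\end{proof}

Near a point of $\Sigma$, choose a uniformizing chart $(\rho_1e^{i\phi_1},\rho_2e^{i\phi_2},z)$ in which $\Sigma_j=\{\rho_j=0\}$ and, after normalization, $K_j=\partial_{\phi_j}$. We omit the $j$-th coordinate if the point is not on $\Sigma_j$. The angle $\phi_j$ has period $2\pi/\ell$ on $M$.

For $t=(t_1,t_2)\in\R_+^2$, call an invariant tensor on $M\setminus\Sigma$ \emph{$t$-smooth} if it extends smoothly in the coordinates $(\rho_je^{it_j\phi_j},z)$. A symmetric $2$-tensor is $t$-smooth exactly if it is a combination, with coefficients smooth in $(\rho_1^2,\rho_2^2,z)$, of
\begin{equation}\label{e:generators}
d\rho_j^2+t_j^2\rho_j^2d\phi_j^2\qquad\text{and products of}\qquad\rho_jd\rho_j,\ \ \rho_j^2d\phi_j,\ \ dz.
\end{equation}
This does not depend on the chart, because transition maps multiply $\rho_je^{i\phi_j}$ by nonvanishing smooth functions of $(\rho_1^2,\rho_2^2,z)$. A $t$-smooth metric has cone angle $2\pi t_j/\ell$ along $\Sigma_j$. The value $t=(1,1)$ corresponds to the orbifold. For $t=(\ell,\ell)$ the coordinates make $M$ a smooth manifold, and $t$-smooth metrics are smooth in the ordinary sense.

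By a partition of unity, choose compactly supported invariant $1$-forms $a_j$, smooth off $\Sigma_j$, such that $a_j-d\phi_j$ is smooth in each chart along $\Sigma_j$. Put
\[
L_t=\Id+\sum_j(t_j-1)\,a_j\otimes K_j.
\]
If $g'$ is a smooth invariant metric and $t$ is near $(1,1)$, then \eqref{e:generators} shows that $L_t^*g'=g'(L_t\cdot,L_t\cdot)$ is a $t$-smooth metric. Its coefficients depend smoothly on $t$, and so do those of its Ricci tensor.

Let $h_j=\partial_{t_j}L_t^*g$ and $\Phi_j=\partial_{t_j}\Ric(L_t^*g)$ at $t=(1,1)$. Since $\Ric(g)=0$, the tensor $\Phi_j$ is smooth and compactly supported, and $\cB\Phi_j=0$. In Fermi coordinates along $\Sigma_j$, the tensor $h_j$ equals $2\rho_j^2d\phi_j^2$ plus a smooth tensor. So the singular part of the distribution $D\Ric(h_j)$ is the same as for a flat two-dimensional cone:
\[
D\Ric(h_j)=\Phi_j-\tfrac{2\pi}\ell\,g_N\,d\vol_{\Sigma_j}.
\]
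Every $k\in\mathcal K$ is divergence-free and lies in $\ker\Delta_L$, so it annihilates the left-hand side. Therefore
\begin{equation}\label{e:pairing}
\int_M\langle\Phi_j,k\rangle=\frac{2\pi}\ell\int_{\Sigma_j}\langle k,g_N\rangle\qquad(k\in\mathcal K).
\end{equation}

\begin{lemma}\label{l:smooth}
Let $g'$ be a $t$-smooth metric with $t_1,t_2<\ell$ and $\Ric(g')>0$, including along $\Sigma$. Then there is an $(\ell,\ell)$-smooth metric with $\Ric>0$ that equals $g'$ outside a compact set.
\end{lemma}

\begin{proof}
It suffices to change $t_1$ to $\ell$ while keeping $t_2$, and then to repeat the argument for $\Sigma_2$. Write $g'=d\rho^2+g_\rho$, where $\rho$ is the distance from the totally geodesic $\Sigma_1$. The shape operator $A$ of the level sets has one eigenvalue $1/\rho+O(\rho)$, and the others are $O(\rho)$. By the Gauss equation, $\Ric(g_\rho)$ is bounded.

Let $\Theta(\rho)$ be nonincreasing, equal to $(\ell/t_1)^2$ near $0$ and to $1$ for $\rho\geq\delta$. By \eqref{e:generators} in Fermi coordinates, the metric $\tilde g=\Theta^{-1}d\rho^2+g_\rho=ds^2+g_\rho$ is $(\ell,t_2)$-smooth. Its level sets have shape operator $\sqrt\Theta A$. For $X,Y$ tangent to the level sets,
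\begin{align*}
\widetilde\Ric(\partial_s,\partial_s)&=\Theta\,\Ric'(\partial_\rho,\partial_\rho)-\tfrac12\Theta'\tr A,\\
\widetilde\Ric(\partial_s,X)&=\sqrt\Theta\,\Ric'(\partial_\rho,X),\\
\widetilde\Ric(X,Y)&=\Theta\,\Ric'(X,Y)+(1-\Theta)\Ric(g_\rho)(X,Y)-\tfrac12\Theta'\langle AX,Y\rangle,
\end{align*}
where $\Ric'=\Ric(g')$. We may arrange that $-C/\delta\leq\Theta'\leq0$. Since $A\geq-C\rho$, we get $\widetilde\Ric\geq-C$ on $\{\rho<\delta\}$, with $C$ independent of $\delta$. Elsewhere $\tilde g=g'$.

Since $c\rho\leq s\leq\rho$, the estimate \eqref{e:Qtube} holds for $\tilde g$ with uniform constants. The Ricci tensor of $e^{-2\Lambda F_{1,\delta}}\tilde g$ is $\widetilde\Ric+\Lambda Q(F_{1,\delta})+O(\Lambda^2\delta^2)$. It is positive if we choose $\Lambda$ large and then $\delta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{th:C}}

Take $\Psi$ and $F$ from Proposition \ref{p:positive}. By Lemma \ref{l:kernel} and \eqref{e:pairing}, there are $\tau_1,\tau_2\in\R$ such that $\Psi-\sum\tau_j\Phi_j$ is $L^2$-orthogonal to $\mathcal K$. By the Fredholm alternative in weighted H\"older spaces, there is an invariant decaying solution of
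\[
-\tfrac12\Delta_Lh=\Psi-\sum\tau_j\Phi_j.
\]
As noted above, $\cB h=0$ and $h=O(r^{-n})$. Put $t_j(\epsilon)=1+\epsilon\tau_j$ and
\[
g_\epsilon=e^{-2\epsilon F}L_{t(\epsilon)}^*(g+\epsilon h).
\]
This metric is $t(\epsilon)$-smooth, with coefficients that depend smoothly on $\epsilon$. Hence, uniformly up to $\Sigma$,
\[
\Ric(g_\epsilon)=\epsilon\,(\Psi+Q(F))+O\big(\epsilon^2(1+r)^{-2n-2}\big).
\]
For small $\epsilon>0$ this is positive everywhere, and $t_j(\epsilon)<\ell$. Lemma \ref{l:smooth} now yields $g_1$.

To obtain $g_2$, add to $F$ a small positive multiple of an invariant function equal to $r^{4-2n}$ at infinity. This function is $O(r^{-n})$. By \eqref{e:Qinf}, it contributes a positive multiple of $r^{2-2n}dr^2$ to $Q(F)$, up to an error $O(r^{2-3n})$. The lower bound of Proposition \ref{p:positive} is thus preserved, and the rest of the construction is unchanged. If $n=4$, then $\int r^2\,\scal(g_2)=\infty$, so $\cV(g_2)=-\infty$ by Theorem \ref{th:A}(2). \hfill$\Box$

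\end{document}
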